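\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Bounded exact $G_2$-structures]{On the existence of exact $G_2$-structures with bounded coefficients}
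\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the seven-sphere carries an exact $G_2$-structure with bounded measurable coefficients whose metric is uniformly equivalent to the round metric. The structure is smooth outside a closed set of Hausdorff dimension less than seven, and it lies in a fractional Sobolev space. The same construction works on every compact oriented $7$-manifold, in every cohomology class, and with prescribed boundary values.

It follows that no integral condition of order zero, such as the one which excludes exact symplectic forms, can exclude exact $G_2$-structures. We also answer, in the bounded class, two questions of Donaldson on $G_2$-cobordisms and on Hitchin's volume functional.

The proof is by convex integration. It rests on an algebraic property of split $G_2$-forms: the divisible $3$-forms which carry a split form into the positive orbit are not contained in any half-space.

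Whether $S^7$ has a smooth closed $G_2$-structure is not decided here. We show that it has one if and only if it has a bounded one of vanishing mean oscillation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed $G_2$-structures are often compared with symplectic forms. On a closed manifold a symplectic form cannot be exact, and this excludes the spheres of dimension greater than two. The argument uses only Stokes' theorem, so it applies equally to symplectic forms with bounded measurable coefficients. In this paper we show that $G_2$-structures with such coefficients behave in the opposite way: exact ones exist on every closed oriented $7$-manifold.

Let $M$ be an oriented $7$-manifold. A $3$-form $\vphi$ is \emph{positive} if $i_u\vphi\wedge i_u\vphi\wedge\vphi>0$ for every non-zero tangent vector $u$. It then determines a metric $g_\vphi$, with volume form $dv_\vphi$, by
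\begin{equation}\label{metric}
g_\vphi(u,v)\,dv_\vphi=\frac16\, i_u\vphi\wedge i_v\vphi\wedge\vphi .
\end{equation}
A positive $3$-form is also called a $G_2$-structure; see Bryant \cite{Br}. The following question is a basic test case for the existence of closed $G_2$-structures. It is recorded as open in the recent survey of Fino and Fowdar \cite[Section 2]{FF}.

\begin{ques}\label{main question}
Does $S^7$ admit a closed, and hence exact, $G_2$-structure?
\end{ques}

On open manifolds, closed $G_2$-structures are provided by Gromov's $h$-principle \cite{EM}, which gives no control of the metric at infinity. On closed manifolds, Crowley and Nordstr\"om \cite{CN} proved an $h$-principle for coclosed $G_2$-structures, and Mayther \cite{Ma} studied the corresponding flexibility of closed split $G_2$-forms. For exact positive forms on closed manifolds, the published results known to us are negative. Such a form has no continuous symmetries, by Podest\`a and Raffero \cite{PR}. It cannot be an invariant form on a compact quotient of a Lie group, by Fino, Mart\'in-Merch\'an and Raffero \cite{FMR}.

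We answer Question \ref{main question} affirmatively in the following class. We do not answer it for smooth forms.

\begin{defn}\label{bounded structure}
Let $(M,g)$ be a compact oriented Riemannian $7$-manifold, possibly with boundary. A bounded $G_2$-structure is a measurable $3$-form $\vphi$ which is positive almost everywhere and satisfies
\begin{equation}\label{uniform}
\Lambda^{-1}g\leq g_\vphi\leq \Lambda g\quad\text{almost everywhere}
\end{equation}
for some constant $\Lambda\geq1$. It is called closed, or exact, if it is so in the sense of distributions.
\end{defn}

The notion does not depend on $g$. Condition \eqref{uniform} says that $\vphi$ takes its values in a compact set of positive forms, so neither degeneration nor a change of orientation is allowed.

\begin{thm}[Exact structures]\label{thm:exact}
There are absolute constants $\Lambda_0\geq1$ and $s_0\in(0,1)$ with the following property. Every closed oriented Riemannian $7$-manifold $(M,g)$, in particular the round sphere $S^7$, carries a continuous $2$-form $\beta$ such that $\vphi=d\beta$ is a bounded $G_2$-structure with
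\[
\Lambda_0^{-1}g\leq g_\vphi\leq\Lambda_0\, g .
\]
Moreover,
\begin{enumerate}[label=(\alph*)]
\item\label{dimension} $\vphi$ is smooth outside a closed set of Hausdorff dimension at most $7-s_0$;
\item\label{Sobolev} $\vphi\in W^{s_0/p,\,p}$ for every $1\leq p<\infty$.
\end{enumerate}
\end{thm}

The cohomology class and the boundary values can be prescribed as well. We write $\Vol(\vphi)=\int_M dv_\vphi$ for Hitchin's volume functional \cite{Hi}.

\begin{thm}[Relative existence]\label{thm:relative}
Let $M$ be a compact oriented $7$-manifold, possibly with boundary. Let $\gamma$ be a smooth closed $3$-form which is positive at the points of a closed, possibly empty, set $A\neq M$. For every $\eps>0$ there is a continuous $2$-form $\beta$, vanishing on $\p M$ and near $A$, such that
\[
\vphi=\gamma+d\beta
\]
is a bounded $G_2$-structure satisfying \ref{dimension} and \ref{Sobolev}, and
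\[
\sup_M|\beta|<\eps,\qquad \Vol(\vphi)>\eps^{-1}.
\]
\end{thm}

We record three consequences. The first concerns smooth forms only, and it restricts the ways in which Question \ref{main question} could have a negative answer.

\begin{cor}\label{cor:main}
\begin{enumerate}[label=(\roman*)]
\item Let $(M,g)$ be a closed oriented Riemannian $7$-manifold. Let $F$ be a continuous function on the total space of $\Lambda^3T^*M$ which is positive on all positive forms. Then $\int_MF(\vphi)\,dv_g>0$ for some smooth exact $3$-form $\vphi$.
\item Let $\rho_0,\rho_1$ be cohomologous closed $SL(3,\mathbb C)$-structures on a closed oriented $6$-manifold $N$. Then $[0,1]\times N$ carries a closed bounded $G_2$-structure which is smooth near the boundary and restricts to $\rho_i$ on $\{i\}\times N$.
\item The unit ball of $\R^7$ carries closed bounded $G_2$-structures of arbitrarily large volume which agree with the flat structure near the boundary.
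\end{enumerate}
\end{cor}

\begin{rem}
Donaldson \cite[Section 4]{Do} asks whether there is a closed $G_2$-cobordism between the standard $SL(3,\mathbb C)$-structure on $S^6$ and its negative. In \cite[Section 3.3]{Do} he asks whether his volume bound for torsion-free structures with strictly mean-convex boundary extends to closed structures. In the bounded class, (ii) answers the first question positively and (iii) answers the second negatively.
\end{rem}

The structures that we construct have jump discontinuities. Continuity cannot be expected in the generality of Theorem \ref{thm:exact}, since $M$ is not assumed to be spin. The last theorem measures how much regularity is missing. The mean oscillation $\osc_\vphi(x,r)$ is defined in \eqref{oscillation}.

\begin{thm}[Smoothing under small oscillation]\label{thm:smoothing}
Let $(M,g)$ be closed and let $\Lambda\geq1$. There is $\eps=\eps(M,g,\Lambda)>0$ such that, if a closed bounded $G_2$-structure $\vphi$ satisfies \eqref{uniform} and
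\[
\limsup_{r\to0}\ \sup_{x\in M}\ \osc_\vphi(x,r)<\eps,
\]
then its cohomology class contains a smooth closed $G_2$-structure. The oscillation hypothesis holds if $\vphi\in W^{7/p,\,p}$ for some $p>7$.
\end{thm}

Thus the smooth form of Question \ref{main question} amounts to asking whether, on $S^7$, the number $s_0$ in \ref{Sobolev} can be raised to $7$ for some $p>7$.

\bigskip

We now describe the proof. A closed form can jump across a hyperplane $\ker\xi$ only by a form $\xi\wedge\om$. In each such direction the positive forms make up a convex set \cite[Sections 2.1 and 3.1]{Do}. Hence no finite number of one-dimensional oscillations turns a non-positive form into positive ones.

We use infinitely many oscillations, centred at a \emph{split} form $P$. Each of them makes the form positive on a definite fraction of the region that remains, and it displaces the value on the rest of that region. The main point is Proposition \ref{no half-space}, which shows that these displacements can be steered back towards $P$. The process therefore stays in a bounded set, while the remaining volume decays geometrically.

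\begin{rem}
Infinite laminates of this kind go back to Scheffer and Tartar, and they were developed into a general method by M\"uller and \v Sver\'ak \cite{MS}; see also Kirchheim \cite{Ki}. The pyramids of Lemma \ref{pyramid} are a standard device in that theory. Inclusions of the form $d\beta\in E$ were studied by Bandyopadhyay, Barroso, Dacorogna and Matias \cite{BBDM}. The idea of obtaining fractional regularity by counting the cells of a convex integration scheme is taken from R\"uland, Zillinger and Zwicknagl \cite{RZZ}. The part of our argument which is specific to $G_2$ is Section \ref{algebra}. Section \ref{local} proves what we need of the general method.
\end{rem}

\section{Positive and split forms}\label{algebra}

In this section $V=\R^7$, with its standard orientation, inner product and dual basis $e^1,\dots,e^7$. We write $\Lambda^k=\Lambda^kV^*$ and $e^{ijk}=e^i\wedge e^j\wedge e^k$.

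\subsection{Diagonal forms}
Set
\begin{gather*}
E_1=e^{123},\quad E_2=e^{145},\quad E_3=e^{167},\\
E_4=e^{246},\quad E_5=-e^{257},\quad E_6=-e^{347},\quad E_7=-e^{356}.
\end{gather*}
The set $\cP\subset\Lambda^3$ of positive forms is open, and it is the $GL^+(V)$-orbit of
\[
\vphi_0=E_1+\dots+E_7;
\]
see \cite[Section 2]{Br}. For $A\in\mathfrak{gl}(V)$ and $Q\in\Lambda^3$ we put
\[
A\cdot Q=\frac{d}{dt}\Big|_{t=0}(\exp tA)^*Q .
\]
If $v\otimes\xi$ denotes the map $x\mapsto\xi(x)v$, then $(v\otimes\xi)\cdot Q=\xi\wedge i_vQ$.

Let $D_i$ be the diagonal matrix with entry $\frac13$ at the three indices which occur in $E_i$, and entry $-\frac16$ at the other four. Two distinct forms $E_i$, $E_j$ have exactly one index in common. Therefore
\begin{equation}\label{Di}
D_i\cdot E_j=\delta_{ij}E_j,\qquad \tr D_i=\frac13 .
\end{equation}
Exponentiating, we can multiply the seven coefficients of a form $\sum a_iE_i$ by arbitrary positive numbers without leaving its $GL^+(V)$-orbit. In particular,
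\begin{equation}\label{orthant}
a_1E_1+\dots+a_7E_7\in\cP\quad\text{if all }a_i>0 .
\end{equation}

\begin{defn}
We denote by $\cO$ the $GL^+(V)$-orbit of the split form
\[
P_0=-E_1+E_2+\dots+E_7 .
\]
The wave cone is the set of divisible forms
\[
\cW=\{\xi\wedge\om\mid \xi\in V^*,\ \om\in\Lambda^2\}.
\]
\end{defn}

\begin{lem}\label{stable}
We have $\mathfrak{gl}(V)\cdot P_0=\Lambda^3$.
\end{lem}
\begin{proof}
The map $A\mapsto A\cdot\vphi_0$ is onto, because the orbit of $\vphi_0$ is open. By \eqref{Di}, the complex matrix $\exp(\pi\sqrt{-1}\,D_1)$ carries $\vphi_0$ to $P_0$. So the complexifications of $A\mapsto A\cdot\vphi_0$ and $A\mapsto A\cdot P_0$ have the same rank.
\end{proof}

\subsection{Directions from a split form to the positive forms}
For $P\in\cO$, let
\[
\mathcal D(P)=\{W\in\cW\mid P+W\in\cP\}.
\]

\begin{prop}\label{no half-space}
Let $P\in\cO$. A linear functional on $\Lambda^3$ which is non-negative on $\mathcal D(P)$ is zero.
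\end{prop}

\begin{proof}
Both $\cP$ and $\cW$ are $GL^+(V)$-invariant, so we may take $P=P_0$. Let $\ell\geq0$ on $\mathcal D(P_0)$.

\textbf{Step 1: shears.}
Let $\Xi$ be the set of $\xi\neq0$ such that $P_0+\xi\wedge\om\in\cP$ for some $\om\in\Lambda^2$. It is open. It contains $e^1$, since $P_0+2e^1\wedge e^{23}=\vphi_0$.

Take $\xi\in\Xi$, a positive form $\vphi=P_0+\xi\wedge\om$, and $v\in\ker\xi$. The shear $1+t\,v\otimes\xi$ has determinant one, and $\xi\wedge i_v(\xi\wedge\om)=0$. Hence
\[
(1+t\,v\otimes\xi)^*\vphi=\vphi+t\,\xi\wedge i_v\vphi=P_0+\xi\wedge(\om+t\,i_vP_0)
\]
is positive for every $t\in\R$. This gives
\[
\ell(\xi\wedge\om)+t\,\ell(\xi\wedge i_vP_0)\geq0\quad\text{for all }t\in\R,
\]
and consequently
\begin{equation}\label{shear}
\ell(\xi\wedge i_vP_0)=0\quad\text{for all }\xi\in\Xi,\ v\in\ker\xi .
\end{equation}

\textbf{Step 2: reduction to the trace.}
There is $L\in\mathfrak{gl}(V)$ such that $\ell(A\cdot P_0)=\tr(LA)$ for all $A$. Equation \eqref{shear} says that $\xi(Lv)=0$ whenever $\xi\in\Xi$ and $\xi(v)=0$. So every element of $\Xi$ is an eigenvector of the transpose of $L$. A finite union of proper subspaces has empty interior, so $L$ is scalar. That is, for some $c\in\R$,
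\begin{equation}\label{trace}
\ell(A\cdot P_0)=c\tr A\quad\text{for all }A\in\mathfrak{gl}(V).
\end{equation}

\textbf{Step 3: the constant vanishes.}
By \eqref{Di}, $D_1\cdot P_0=-E_1$ and $D_2\cdot P_0=E_2$. Hence
\[
\ell(E_1)=-\frac c3,\qquad \ell(E_2)=\frac c3 .
\]
The forms $2E_1$ and $2E_1+4E_2$ are divisible by $e^1$, and they belong to $\mathcal D(P_0)$ by \eqref{orthant}. The values of $\ell$ on them are $-\frac23c$ and $\frac23c$. Thus $c=0$, and $\ell=0$ by \eqref{trace} and Lemma \ref{stable}.
\end{proof}

The next lemma is the form in which we use the proposition. We write $\bar B(Q,r)$ for closed balls in $\Lambda^3$.

\begin{lem}\label{steering}
Let $P\in\cO$. There are $W_1,\dots,W_m\in\cW$ and constants $b>0$ and $0<r'<r$ such that
\begin{enumerate}[label=(\roman*)]
\item $\bar B(P+W_j,2r)\subset\cP$ for every $j$;
\item for every $Q\in\bar B(P,r)$ there is an index $j$ with $Q-bW_j\in\bar B(P,r')$.
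\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{no half-space}, for each unit vector $X\in\Lambda^3$ there is $W\in\mathcal D(P)$ with $\langle X,W\rangle>0$. Compactness of the unit sphere gives $W_1,\dots,W_m\in\mathcal D(P)$ and $c>0$ such that
\[
\max_j\,\langle X,W_j\rangle\geq c|X|\quad\text{for all }X\in\Lambda^3 .
\]
As $\cP$ is open, (i) holds for some $r>0$. Put
\[
R=\max_j|W_j|,\qquad b=\min\Big\{\frac{r}{4R},\frac{cr}{2R^2}\Big\}.
\]
Given $Q=P+X$ with $|X|\leq r$, choose $j$ with $\langle X,W_j\rangle\geq c|X|$. If $|X|\leq r/2$, then $|X-bW_j|\leq 3r/4$. Otherwise
\[
|X-bW_j|^2\leq r^2-bcr+b^2R^2\leq r^2-\frac{bcr}{2}.
\]
Both bounds are independent of $Q$, so (ii) holds for some $r'<r$.
\end{proof}

\subsection{The lamination hull of the split orbit}

\begin{defn}
A set $H\subset\Lambda^3$ is lamination convex if it contains the segment joining any two of its points whose difference lies in $\cW$.
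\end{defn}

\begin{lem}\label{hull}
Every lamination convex set which contains $\cO$ contains $0$.
\end{lem}

\begin{proof}
Let $H$ be the intersection of all such sets. It is lamination convex and $GL^+(V)$-invariant. Put
\[
\rho=E_4+E_5+E_6+E_7=\operatorname{Re}\big[(e^2+\sqrt{-1}\,e^3)\wedge(e^4+\sqrt{-1}\,e^5)\wedge(e^6+\sqrt{-1}\,e^7)\big].
\]
By \eqref{Di}, the form $\rho-2E_1+E_2+E_3$ lies in $\cO$. A cyclic permutation of the pairs $(e^2,e^3)$, $(e^4,e^5)$, $(e^6,e^7)$ has determinant one and fixes $\rho$. Hence $\cO$ also contains
\[
\rho+E_1-2E_2+E_3\quad\text{and}\quad \rho+E_1+E_2-2E_3 .
\]
These three forms lie in the affine space $\rho+e^1\wedge\Lambda^2$, which meets $H$ in a convex set. So their average $\rho$ belongs to $H$.

Now write $\rho=\rho'+\rho''$, where
\[
\rho'=e^2\wedge(e^{46}-e^{57})\in\cW,\qquad \rho''=-e^3\wedge(e^{47}+e^{56})\in\cW .
\]
Changing the signs of $e^1$ and $e^2$ shows that $-\rho'+\rho''\in H$, and taking the midpoint with $\rho$ gives $\rho''\in H$. Changing the signs of $e^1$ and $e^3$ then gives $-\rho''\in H$. Therefore $0\in H$.
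\end{proof}

\section{The local model}\label{local}

We use the following conventions.
\begin{itemize}
\item A cube is an open cube in $V$ with sides parallel to the axes. Its side length is $l(C)$. The unit cube is $I=(-\frac12,\frac12)^7$.
\item For a bounded open set $U$, we denote by $\mathcal A(U)$ the space of continuous $2$-forms on $V$ which vanish outside $U$ and whose exterior derivative, as a distribution on $V$, lies in $L^\infty$.
\item A continuous function or form on $V$ is piecewise affine if it is affine on each component of the complement of finitely many hyperplanes.
\end{itemize}
For $\beta\in\mathcal A(I)$, regarded as a map $V\to\Lambda^2$, and a cube $C$ with centre $x_C$, we set
\[
\beta^C(x)=l(C)\,\beta\Big(\frac{x-x_C}{l(C)}\Big).
\]
Then $\beta^C\in\mathcal A(C)$, and $d\beta^C$ takes on $C$ the values that $d\beta$ takes on $I$.

Suppose that countably many disjoint cubes are given in $U$, and that we place in each of them such a copy of one of finitely many elements of $\mathcal A(I)$. The sum converges uniformly, since the side lengths tend to zero. The sum of the derivatives converges boundedly almost everywhere. So the sum belongs to $\mathcal A(U)$ and may be differentiated term by term.

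\subsection{Packings}

\begin{defn}
Let $0<s<1$. An $s$-packing of a bounded open set $U$ is a countable family $\cC$ of disjoint cubes in $U$ which covers almost all of $U$ and satisfies
\[
\sum_{C\in\cC}l(C)^{7-s}<\infty .
\]
\end{defn}

An $s$-packing is also an $s'$-packing for $0<s'<s$.

\begin{lem}\label{Whitney}
Let $U$ be a bounded open convex polytope. The maximal dyadic cubes contained in $U$ form an $s$-packing of $U$ for every $s\in(0,1)$.
\end{lem}

\begin{proof}
These cubes are disjoint, and they cover $U$ up to a countable union of hyperplanes. The parent of a maximal cube meets $\p U$. So the maximal cubes of side $2^{-k}$ lie within distance $2^{1-k}\sqrt7$ of $\p U$, and their number is at most $c(U)2^{6k}$. The series $\sum_{k\geq0}2^{6k}2^{-k(7-s)}$ converges.
\end{proof}

\begin{lem}\label{packing regularity}
Let $\cC$ be an $s$-packing of a bounded open convex polytope $U$.
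\begin{enumerate}[label=(\roman*)]
\item The compact set $\Sigma=\bar U\setminus\bigcup_{C\in\cC}C$ has Hausdorff dimension at most $7-s$.
\item A bounded function which is constant on each cube of $\cC$ and vanishes outside $U$ belongs to $W^{s/p,\,p}(V)$ for all $1\leq p<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If a point of a cube $C\in\cC$ lies within distance $r$ of $\Sigma$, it lies within distance $r$ of $\p C$. The part of $U$ within distance $r$ of $\Sigma$ therefore has volume at most
\[
\sum_{C\in\cC}\min\{l(C)^7,\,14\,r\,l(C)^6\}\leq 14\,r^s\sum_{C\in\cC}l(C)^{7-s}.
\]
A ball of radius $r\leq1$ centred in $\bar U$ meets $U$ in volume at least $c(U)r^7$. So any family of disjoint balls of radius $r$ centred in $\Sigma$ has $O(r^{s-7})$ members. This proves (i).

The seminorm
\[
[f]_s=\int_V\int_V\frac{|f(x)-f(y)|}{|x-y|^{7+s}}\,dx\,dy
\]
of the characteristic function of a cube $C$ is $c(s)\,l(C)^{7-s}$, where $c(s)<\infty$ as $s<1$. Summing over $\cC$ gives (ii) for $p=1$. The general case follows from the inequality
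\[
|f(x)-f(y)|^p\leq(2\sup|f|)^{p-1}|f(x)-f(y)|. \qedhere
\]
\end{proof}

\subsection{One oscillation}

\begin{lem}\label{pyramid}
Let $W\in\cW$ be non-zero and let $a,b,\eta>0$. There is a piecewise affine form $\beta\in\mathcal A(I)$ such that
\[
d\beta\in\{0\}\cup\bar B(aW,\eta)\cup\bar B(-bW,\eta)\quad\text{almost everywhere},
\]
and $d\beta\in\bar B(aW,\eta)$ on a subset of $I$ of positive measure.
\end{lem}

\begin{proof}
Write $W=\xi\wedge\om$ and $|x|_\infty=\max_i|x_i|$. For $\kappa>0$ let
\[
u(x)=\max\Big\{0,\ \min\{a\xi(x),-b\xi(x)\}+\kappa\Big(\frac14-|x|_\infty\Big)\Big\},\qquad \beta=u\,\om .
\]
The inner minimum is non-positive, so $u$ vanishes for $|x|_\infty\geq\frac14$. Also $u(0)>0$. Almost everywhere on $\{u>0,\ \xi<0\}$ we have $|du-a\xi|=\kappa$, and almost everywhere on $\{u>0,\ \xi>0\}$ we have $|du+b\xi|=\kappa$. Both of these open sets are non-empty. Since $d\beta=du\wedge\om$, it suffices to take $\kappa$ small.
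\end{proof}

\subsection{Iteration}

\begin{lem}[Iteration lemma]\label{iteration}
Let $B,K\subset\Lambda^3$ be compact, and let $\beta_1,\dots,\beta_m\in\mathcal A(I)$ be piecewise affine. Suppose that for every $Q\in B$ there is an index $j(Q)$ such that
\begin{itemize}
\item $Q+d\beta_{j(Q)}\in B\cup K$ almost everywhere in $I$;
\item $Q+d\beta_{j(Q)}\in K$ on a subset of $I$ of positive measure.
\end{itemize}
Then for every $Q\in B$ there are $\beta\in\mathcal A(I)$, $s\in(0,1)$ and an $s$-packing of $I$ on each cube of which $Q+d\beta$ is a constant element of $K$.
\end{lem}

\begin{proof}
\textbf{Step 1: choice of the exponent.}
For each $j$, cut $I$ by finitely many hyperplanes into open convex polytopes on which $d\beta_j$ is constant. Let $2\delta>0$ be the smallest volume of any of these polytopes, over all $j$. Let $\cC_j$ be the union of the packings which Lemma \ref{Whitney} gives for the polytopes belonging to $\beta_j$. Its cubes have side at most $\frac12$. By dominated convergence we can fix $s\in(0,1)$ so small that
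\begin{equation}\label{choice of s}
\sum_{C\in\cC_j}\big(l(C)^{7-s}-l(C)^7\big)\leq\delta\quad\text{for all }j .
\end{equation}

Let $Q\in B$. Call a cube of $\cC_{j(Q)}$ \emph{final} if the value of $Q+d\beta_{j(Q)}$ on it lies in $K$, and \emph{active} otherwise. The value on an active cube lies in $B$. All cubes of at least one polytope are final, so the active cubes have total volume at most $1-2\delta$. With \eqref{choice of s} this gives
\begin{equation}\label{contraction}
\sum_{C\text{ active}}l(C)^{7-s}\leq1-\delta,\qquad \sum_{C\text{ final}}l(C)^{7-s}\leq 1+\delta .
\end{equation}

\textbf{Step 2: the induction.}
Put $\alpha_0=0$, and regard $I$ as the only active cube of generation $0$. Suppose that $\alpha_k\in\mathcal A(I)$ has been defined, and that $Q+d\alpha_k$ has a constant value $Q_C\in B$ on each active cube $C$ of generation $k$. Set
\[
\alpha_{k+1}=\alpha_k+\sum_C\big(\beta_{j(Q_C)}\big)^C,
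\]
where the sum runs over these cubes. The cubes of generation $k+1$ are those of the rescaled copies of $\cC_{j(Q_C)}$ in the cubes $C$. They are declared active or final as in Step 1. By induction, $Q+d\alpha_k\in B\cup K$ almost everywhere in $I$, and the value on a final cube is never changed again.

\textbf{Step 3: convergence.}
By \eqref{contraction}, the sum of $l(C)^{7-s}$ over the active cubes of generation $k$ is at most $(1-\delta)^k$. Their total volume thus tends to zero, so the final cubes of all generations cover almost all of $I$. These cubes are disjoint, and
\[
\sum_{C\text{ final}}l(C)^{7-s}\leq(1+\delta)\sum_{k\geq0}(1-\delta)^k<\infty .
\]
So they form an $s$-packing.

Since $|\alpha_{k+1}-\alpha_k|\leq2^{-k}\max_j\sup|\beta_j|$, the forms $\alpha_k$ converge uniformly to a continuous form $\beta$ which vanishes outside $I$. The forms $d\alpha_k$ are uniformly bounded, and at almost every point they are eventually independent of $k$. Their limit is therefore the distributional derivative of $\beta$.
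\end{proof}

\subsection{An exact positive form on the cube}

\begin{defn}
Let $\cS$ be the set of those $Q\in\Lambda^3$ for which there exist $\beta\in\mathcal A(I)$, a compact set $K\subset\cP$, a number $s\in(0,1)$ and an $s$-packing of $I$, such that $Q+d\beta$ is a constant element of $K$ on each cube of the packing.
\end{defn}

The set $\cS$ is open. Indeed, the same $\beta$ serves for all $Q'$ close to $Q$, with $K$ replaced by $K+Q'-Q$.

\begin{prop}\label{split solvable}
We have $\cO\subset\cS$.
\end{prop}

\begin{proof}
Let $P\in\cO$, and take $W_j,b,r,r'$ from Lemma \ref{steering}. Put
\[
B=\bar B(P,r),\qquad K=\bigcup_j\bar B(P+W_j,2r)\subset\cP .
\]
Let $\beta_j$ be the form given by Lemma \ref{pyramid} for $W_j$, with $a=1$, with this $b$, and with $\eta=r-r'$. For $Q\in B$, let $j=j(Q)$ be the index in Lemma \ref{steering}(ii). There are three possibilities for a value of $Q+d\beta_j$:
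\begin{itemize}
\item it equals $Q$, and so lies in $B$;
\item it is within $\eta$ of $Q-bW_j\in\bar B(P,r')$, and so lies in $B$;
\item it is within $\eta$ of $Q+W_j\in\bar B(P+W_j,r)$, and so lies in $K$.
\end{itemize}
The third occurs on a set of positive measure. Lemma \ref{iteration} gives $P\in\cS$.
\end{proof}

\begin{prop}\label{S convex}
The set $\cS$ is lamination convex.
\end{prop}

\begin{proof}
Let $Q_0,Q_1\in\cS$ with $0\neq W=Q_1-Q_0\in\cW$, and let $Q=Q_0+tW$ with $0<t<1$. Choose $\eta>0$ so that $\bar B(Q_0,\eta)\cup\bar B(Q_1,\eta)\subset\cS$. Let $\beta_1$ be given by Lemma \ref{pyramid} with $a=1-t$ and $b=t$. The form $Q+d\beta_1$ takes finitely many values. Let $K'\subset\cS$ be the set of those which lie in one of the two balls. The only other possible value is $Q$.

Apply Lemma \ref{iteration} to $B=\{Q\}$ and $K=K'$. We obtain $\beta'\in\mathcal A(I)$ and a packing $\cC'$ such that $Q+d\beta'$ has a constant value $Q_C\in K'$ on each $C\in\cC'$.

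For each of the finitely many $R\in K'$, choose a form $\beta_R$, a compact set $K_R\subset\cP$ and a packing $\cC_R$ as in the definition of $\cS$. Take $s>0$ so small that $\cC'$ and all the $\cC_R$ are $s$-packings, and set
\[
\beta=\beta'+\sum_{C\in\cC'}\big(\beta_{Q_C}\big)^C .
\]
The rescaled copies of $\cC_{Q_C}$ in the cubes $C\in\cC'$ form a family $\cC$ with
\[
\sum_{C\in\cC}l(C)^{7-s}\leq\Big(\sum_{C\in\cC'}l(C)^{7-s}\Big)\max_{R\in K'}\sum_{C\in\cC_R}l(C)^{7-s}<\infty .
\]
So $\cC$ is an $s$-packing of $I$. On each of its cubes, $Q+d\beta$ is a constant element of the compact set $\bigcup_RK_R\subset\cP$. Thus $Q\in\cS$.
\end{proof}

\begin{thm}[Local model]\label{local model}
There are a compact set $K_0\subset\cP$ and a number $s_0\in(0,1)$ with the following property. For every bounded open convex polytope $U\subset V$ and every $\eta>0$, there are $\beta_U\in\mathcal A(U)$ with $\sup|\beta_U|<\eta$ and an $s_0$-packing of $U$ on each cube of which $d\beta_U$ is a constant element of $K_0$.
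\end{thm}

\begin{proof}
Propositions \ref{split solvable} and \ref{S convex} and Lemma \ref{hull} show that $0\in\cS$. Fix corresponding data $\beta_0$, $K_0$, $s_0$ and $\cC_0$. Take the packing of $U$ from Lemma \ref{Whitney}, and divide each of its cubes into $N^7$ equal cubes. Let $\beta_U$ be the sum of the forms $\beta_0^C$ over the resulting cubes $C$. Then $\sup|\beta_U|<\eta$ for $N$ large. As in the last proof, the rescaled copies of $\cC_0$ form an $s_0$-packing of $U$.
\end{proof}

\section{Existence on compact manifolds}

\subsection{Decomposition into simplices}\label{simplices}
Let $(M,g)$ be compact and oriented. Choose a smooth triangulation. Subdivide its simplices linearly until the pull-back of $g$ to each of them is within a factor $2$ of a constant metric, and then make a linear change of coordinates on each. We obtain finitely many open Euclidean simplices $U_a\subset V$ and orientation-preserving smooth embeddings $F_a\colon\bar U_a\to M$ such that
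\begin{equation}\label{charts}
\frac12\,g_E\leq F_a^*g\leq2\,g_E ,
\end{equation}
where $g_E$ is the Euclidean metric. The sets $F_a(\bar U_a)$ cover $M$, and their diameters can be taken arbitrarily small. The sets $F_a(U_a)$ are disjoint from one another and from $\p M$.

Let $\beta_a$ be the push-forward by $F_a$ of the form $\beta_{U_a}$ of Theorem \ref{local model}, extended by zero. Each $F_a$ extends to an embedding of a neighbourhood of $\bar U_a$ into $M$ with a collar attached, and $d\beta_{U_a}$ was computed as a distribution on all of $V$. Hence $d\beta_a$ is the push-forward of $d\beta_{U_a}$, with no singular part on the faces. By Lemma \ref{packing regularity}, $d\beta_a$ has properties \ref{dimension} and \ref{Sobolev}.

\subsection{Proof of Theorem \ref{thm:exact}}
Set $\beta=\sum_a\beta_a$ and $\vphi=d\beta$. Then $F_a^*\vphi\in K_0$ almost everywhere in $U_a$. Since $K_0$ is compact, there is an absolute constant $\Lambda_1$ such that
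\[
\Lambda_1^{-1}g_E\leq g_Q\leq\Lambda_1g_E\quad\text{for all }Q\in K_0 .
\]
By \eqref{charts}, the theorem holds with $\Lambda_0=2\Lambda_1$. \qed

\subsection{Proof of Theorem \ref{thm:relative}}
Take the simplices so small that $\gamma$ is positive on every $F_a(\bar U_a)$ which meets $A$, and that the set $J$ of indices with $F_a(\bar U_a)\cap A=\emptyset$ is non-empty. For $T>0$ put
\[
\beta=T\sum_{a\in J}\beta_a,\qquad \vphi=\gamma+d\beta .
\]
Then $\beta$ vanishes on $\p M$ and near $A$. For $a\notin J$ we have $\vphi=\gamma$ on $F_a(U_a)$, and $\gamma$ is positive on the compact closure of this set.

Let $K_1\subset\cP$ be a compact neighbourhood of $K_0$. If $T$ is large, then for $a\in J$
\[
T^{-1}F_a^*\vphi=d\beta_{U_a}+T^{-1}F_a^*\gamma\in K_1\quad\text{almost everywhere in }U_a .
\]
So $\vphi$ is a bounded $G_2$-structure. By \eqref{metric}, $dv_{TQ}=T^{7/3}dv_Q$ for $Q\in\cP$, and therefore $\Vol(\vphi)\geq cT^{7/3}$ for some $c>0$. Neither $c$ nor the lower bound for $T$ depends on the number $\eta$ in Theorem \ref{local model}. We first fix $T$ so that $\Vol(\vphi)>\eps^{-1}$, and then $\eta$ so that $\sup|\beta|<\eps$. \qed

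\subsection{Proof of Corollary \ref{cor:main}}\label{heat}
We recall some standard facts about the Hodge Laplacian $\Delta=dd^*+d^*d$ of a closed Riemannian $7$-manifold. For $0<t\leq1$, the kernel $k_t$ of $e^{-t\Delta}$ satisfies
\begin{equation}\label{Gaussian}
|k_t(x,y)|\leq c_1t^{-7/2}\exp\Big(-\frac{d(x,y)^2}{c_1t}\Big),\qquad c_1=c_1(M,g).
\end{equation}
If $\vphi$ is a closed $L^\infty$ form, the forms $\vphi_t=e^{-t\Delta}\vphi$ are smooth, closed, cohomologous to $\vphi$ and uniformly bounded. As $t\to0$ they converge to $\vphi$ in $L^p$ for every $p<\infty$.

(i) Let $\vphi$ be given by Theorem \ref{thm:exact}. Along a sequence $t\to0$, the exact forms $\vphi_t$ converge to $\vphi$ boundedly almost everywhere. So
\[
\int_MF(\vphi_t)\,dv_g\longrightarrow\int_MF(\vphi)\,dv_g>0 .
\]

(ii) By \cite[Section 2.1]{Do}, there are smooth $2$-forms $\om_0,\om_1$ on $N$ such that $dt\wedge\om_i+\rho_i$ is positive. One takes a Hermitian form for the almost complex structure defined by $\rho_i$, with the sign dictated by the orientation. Write $\rho_1-\rho_0=d\alpha$. Choose a smooth path $\alpha_t$ of $2$-forms on $N$ with
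\[
\alpha_0=0,\quad\alpha_1=\alpha,\quad\dot\alpha_0=\om_0,\quad\dot\alpha_1=\om_1 .
\]
The form $\gamma=\rho_0+d_N\alpha_t+dt\wedge\dot\alpha_t$ on $M=[0,1]\times N$ is closed, is positive along $\p M$, and restricts to $\rho_i$ on $\{i\}\times N$. Apply Theorem \ref{thm:relative} with $A=\p M$.

(iii) Apply Theorem \ref{thm:relative} to the closed unit ball $M$, with $\gamma=\vphi_0$ and $A=\p M$. \qed

\section{Comparison with the smooth problem}

\subsection{Smoothing under small oscillation}
Let $(M,g)$ be closed, and let $r$ be less than its injectivity radius. For $y\in B_r(x)$, denote by $\tau_{xy}$ the parallel transport from $y$ to $x$ along the minimising geodesic. We set
\begin{equation}\label{oscillation}
\begin{aligned}
\vphi_{x,r}&=\frac1{|B_r(x)|}\int_{B_r(x)}\tau_{xy}\vphi(y)\,dv_g(y),\\
\osc_\vphi(x,r)&=\frac1{|B_r(x)|}\int_{B_r(x)}|\tau_{xy}\vphi(y)-\vphi_{x,r}|\,dv_g(y).
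\end{aligned}
\end{equation}
The proof below combines the heat kernel smoothing used by Donaldson \cite[Proposition 2]{Do} with the approximation argument for maps of small mean oscillation of Schoen and Uhlenbeck, as developed by Brezis and Nirenberg \cite{BN}.

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
Constants $c$ depend only on $(M,g,\Lambda)$. Let $K_x$ be the compact set of positive forms at $x$ which satisfy \eqref{uniform}. These sets are preserved by parallel transport. There is $\delta=\delta(\Lambda)>0$ such that every form within distance $3\delta$ of $K_x$ is positive. Since $\tau_{xy}\vphi(y)\in K_x$ for almost every $y$,
\begin{equation}\label{average near K}
\operatorname{dist}(\vphi_{x,r},K_x)\leq\osc_\vphi(x,r).
\end{equation}

Extend $\vphi_{x,r}$ by radial parallel transport, and cut it off at a fixed radius below the injectivity radius. For small $r$ this gives a smooth form $\sigma$ with $\|\sigma\|_{C^2}\leq c$ and $\tau_{xy}\sigma(y)=\vphi_{x,r}$ on $B_r(x)$. In particular $|e^{-t\Delta}\sigma-\sigma|\leq ct$.

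Take $r=R\sqrt t$. We estimate $e^{-t\Delta}(\vphi-\sigma)(x)$ by \eqref{Gaussian}, separately on $B_r(x)$ and on its complement. Together with \eqref{average near K}, this gives
\[
\operatorname{dist}(\vphi_t(x),K_x)\leq c\,e^{-R^2/(2c_1)}+(1+cR^7)\osc_\vphi(x,R\sqrt t)+ct .
\]
Fix $R$ so that the first term is at most $\delta$, and put $\eps=\delta/(1+cR^7)$. For small $t$, each of the other two terms is at most $\delta$ for all $x$. Hence $\vphi_t$ is a smooth closed $G_2$-structure in the class of $\vphi$.

Finally, let $\vphi\in W^{7/p,\,p}$ with $p>7$. In a chart, H\"older's inequality gives
\[
\osc_\vphi(x,r)\leq c\,r+c\Big(\int_{B_r(x)}\int_{B_r(x)}\frac{|\vphi(y)-\vphi(z)|^p}{|y-z|^{14}}\,dy\,dz\Big)^{1/p}.
\]
By absolute continuity of the integral, the right-hand side tends to zero with $r$, uniformly in $x$.
\end{proof}

\subsection{Symmetries}
One obstruction from the smooth theory \cite{PR} remains valid for bounded structures. It shows that the forms of Theorem \ref{thm:exact} cannot be found by imposing invariance under a compact group of positive dimension.

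\begin{prop}
An exact bounded $G_2$-structure on a closed manifold is not invariant under any non-trivial smooth circle action.
\end{prop}

\begin{proof}
Suppose that $\vphi$ is invariant under an action with generator $Y\not\equiv0$, and choose $g$ invariant. The forms $\vphi_t$ of Section \ref{heat} are smooth, exact and invariant. By averaging, they have invariant primitives $\beta_t$. Cartan's formula gives $i_Y\vphi_t=-d\,i_Y\beta_t$, so by Stokes' theorem
\[
\int_Mi_Y\vphi_t\wedge i_Y\vphi_t\wedge\vphi_t=0 .
\]
Letting $t\to0$ in $L^3$ and using \eqref{metric}, we obtain $\int_Mg_\vphi(Y,Y)\,dv_\vphi=0$. This contradicts \eqref{uniform}.
\end{proof}

\end{document}
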